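# Reduced spaces that embed in no Poisson manifold

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a real analytic Poisson structure on $\mathbb R^{12}$, invariant under a linear circle action, whose orbit space cannot be embedded, even locally, as a Poisson subspace of any finite dimensional Poisson manifold. The same space arises by Marsden–Weinstein reduction of a Hamiltonian circle action on a Poisson manifold. The obstructions known so far excluded only embeddings of minimal dimension.

The same method produces six real analytic vector fields on $\mathbb R^8$ that generate a singular foliation which is not induced by any Lie algebroid, of any rank, on any neighborhood of the origin. This answers in the negative a question of Androulidakis and Zambon.

Both constructions contain an arbitrary function of one variable. We show that the existence of an embedding, or of a Lie algebroid, forces this function to satisfy an algebraic differential equation, and we conclude with Hölder's theorem on the Gamma function. When the function is a polynomial the embedding and the algebroid exist, but there is no bound on their size.

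## Contents

1. Introduction
2. Poisson varieties, distributions, and Lie algebroids
3. The differential algebraic obstruction
4. A singular foliation that comes from no Lie algebroid
5. A reduced space that embeds in no Poisson manifold
6. Polynomial data
7. Appendix

# 1 Introduction

Let $G$ be a Lie group with a proper canonical action on a Poisson manifold $(M,\{\cdot,\cdot\})$. The theory of optimal reduction [OR02, O02] attaches two objects to this action. One is the orbit space $M/G$, a ***Poisson variety*** whose smooth functions are the $G$–invariant functions on $M$. The other is the generalized distribution spanned by the Hamiltonian vector fields of those functions, whose leaves are the level sets of the optimal momentum map. For a free action, $M/G$ is a Poisson manifold and the distribution is generated by a Lie algebroid, namely the pullback of $T^*(M/G)$.

In the presence of isotropy one has to work with singular Poisson varieties and singular distributions. It has long been asked whether these objects are really more general than their smooth counterparts. Is a reduced space always, at least locally, a Poisson subspace of some Poisson manifold? Is a singular foliation always, at least locally, generated by a Lie algebroid? We show that both answers are negative. The paper covers three topics.

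**(i) Embeddings of reduced spaces:** by a theorem of Schwarz [S75], the invariant polynomials of a representation of a compact group embed its orbit space in a Euclidean space. A conjecture attributed to Cushman and Weinstein (see [LMS93, E95]) predicted that, for symplectic representations, the reduced bracket extends to a Poisson structure on that space. Egilsson [E95] gave counterexamples, and further obstructions were found by Davis [D02] and McMillan [McM11]. These results concern ambient spaces of minimal dimension, and extra variables can remove the obstruction: the quotient $\mathbb C^2/\mathbb Z_3$ studied in [McM11] has no minimal Poisson embedding, but it embeds in a Poisson structure on $\mathbb R^{78}$. In Theorem 5.1 we give a canonical circle action on a Poisson manifold whose orbit space has no local embedding *in any dimension*.

**(ii) Singular foliations and Lie algebroids:** Androulidakis and Zambon [AZ13] noted that a singular foliation may fail to come from a Lie algebroid for the global reason that the number of local generators is unbounded, and asked what happens locally. Laurent-Gengoux, Lavau, and Strobl [LLS20] showed that a real analytic singular foliation is locally generated by a Lie $\infty$–algebroid, and that a Lie algebroid *of minimal rank* need not exist. The question for arbitrary rank appears among the open problems in [LLR24] and, as far as we know, has remained open. Theorem 4.1 settles it with an explicit real analytic example.

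**(iii) The nature of the obstruction:** our examples depend on a function $q(y)$. When $q$ is a polynomial both problems have a solution, so the obstruction cannot be read from a finite jet of $q$. We prove that a solution can exist only if $q$ satisfies an algebraic differential equation (Theorem 3.2). It follows that, even for polynomial data, the size of the smallest solution cannot be bounded in terms of the dimension of the manifold and the number of generators (Theorem 6.1).

The idea behind **(iii)** is that the Lie algebroids in question depend on no arbitrary function of $y$, and hence cannot reproduce an arbitrary $q$. This way of counting is in the spirit of Hilbert and Ostrowski [Os20]. We make it precise with three known tools: the use of Kähler differentials to linearize differential equations, due to Johnson [J69], a subcomplex of the deformation complex of a Lie algebroid [CM08], and the de Rham–Saito division lemma [Sa76].

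Our examples are real analytic but not algebraic. We do not decide whether every polynomial singular foliation comes from a Lie algebroid, nor whether the orbit space of every *symplectic* representation embeds in some Poisson manifold.

# 2 Poisson varieties, distributions, and Lie algebroids

All manifolds are finite dimensional and all Lie algebroids have finite rank.

## 2.1 The two problems

**Definition 2.1** *Let $G$ act properly and canonically on the Poisson manifold $M$. A **local Poisson embedding** of $M/G$ at $m\in M$ is a $G$–invariant Poisson map $\Phi:U\to P$, from an invariant neighborhood $U$ of $m$ to a Poisson manifold $P$, such that every invariant smooth function coincides near $m$ with $f\circ\Phi$ for some $f\in C^\infty(P)$.*

Any realization of a neighborhood of $[m]$ as a Poisson subspace of $P$ gives such a map. We make no assumption on the dimension of $P$.

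**Definition 2.2** *A **singular foliation** on a manifold is a locally finitely generated module $\mathcal F$ of vector fields that is closed under the Lie bracket. It is **induced by a Lie algebroid** near a point if, on some neighborhood of that point, $\mathcal F$ is the image of the module of sections of a Lie algebroid under the anchor map.*

This is the notion used in [AZ13, LLS20, LLR24]. The generalized distribution spanned by $\mathcal F$ is integrable in the sense of Stefan and Sussmann, but Definition 2.2 refers to the module and not only to its leaves.

## 2.2 Formal Lie algebroids

The obstruction will be visible on Taylor series. Let $\mathcal O$ be a ring of formal power series over $\mathbb C$ in finitely many variables. A ***Lie algebroid over*** $\mathcal O$ is a free module $A$ of finite rank with a Lie bracket and an $\mathcal O$–linear anchor $\rho$, with values in the continuous derivations of $\mathcal O$, that satisfy the usual axioms. Equivalently, it is a differential $\mathbf d$ on the algebra of cochains $\Lambda A^*$, given in low degrees by

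$$\mathbf df(a)=\rho(a)f,\qquad \mathbf d\alpha(a,b)=\rho(a)\alpha(b)-\rho(b)\alpha(a)-\alpha([a,b]).$$

We will use four elementary operations.

- **Taylor expansion.** The complexified Taylor series at a point of the structure functions of a smooth Lie algebroid define a formal one.
- **Restriction.** If the anchor preserves an ideal $I\subset\mathcal O$, then $A/IA$ is a Lie algebroid over $\mathcal O/I$, and closed cochains remain closed. We use this only when $\mathcal O/I$ is again a power series ring.
- **Kernels.** If $\alpha:A\to\mathcal O$ is a closed and surjective 1–cochain, then $\ker\alpha$ is a free module closed under the bracket, and hence a Lie algebroid.
- **Cotangent algebroids.** A Poisson bracket on $\mathcal O$ makes the module of formal 1–forms into a Lie algebroid, with $[df,dg]=d\{f,g\}$ and $\rho(df)=\{f,\cdot\}$. It can be restricted along any Poisson ideal $I$. The 1–cochains of the restriction are the continuous derivations $E:\mathcal O\to\mathcal O/I$, and

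$$\mathbf dE(df,dg)=\{f,Eg\}-\{g,Ef\}-E\{f,g\}.\tag{2.1}$$

## 2.3 Differentially transcendental series

A series $q\in\mathbb C[[y]]$ is ***differentially transcendental*** if $q,q',q'',\dots$ are algebraically independent over $\mathbb C$. Otherwise it is ***differentially algebraic***, which amounts to saying that these series generate a field of finite transcendence degree. In particular, any primitive of a differentially transcendental series is differentially transcendental.

Hölder's theorem [H86] states that the Gamma function satisfies no nontrivial algebraic differential equation with polynomial coefficients. The function $1/\Gamma$ is entire, is real on the real axis, and generates the same differential field as $\Gamma$. Hence **the Taylor series of $1/\Gamma$ at any real point is differentially transcendental.**

# 3 The differential algebraic obstruction

## 3.1 Models of a power series

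In this section $\mathcal O:=\mathbb C[[x_1,x_2,x_3,y]]$. The symbol $\mathfrak m$ denotes the ideal generated by $x_1,x_2,x_3$, in $\mathcal O$ or in any other ring that contains these variables.

**Definition 3.1** *A **model** of $q\in\mathbb C[[y]]$ is a Lie algebroid $A$ over $\mathcal O$ together with four closed 1–cochains $e^1,e^2,e^3,\gamma$ such that:*

**(i)** *$e^1,e^2,e^3$ are part of a basis of $A^*$.*

**(ii)** *$\mathbf dx_1=\mathbf dx_2=\mathbf dx_3=0$ and $\mathbf dy=\sigma$, where $\sigma:=x_1e^1+x_2e^2+x_3e^3$.*

**(iii)** *$\gamma-q(y)\,e^1\in\mathfrak mA^*$.*

The rank of $A$ is arbitrary, and so is the dependence of its remaining structure functions on $x$ and $y$.

**Theorem 3.2 (Differential algebraicity)** *A power series that admits a model is differentially algebraic.*

The proof rests on two lemmas, which are proved in the appendix.

Let $K:=\mathbb C((y))$, with its derivation $f\mapsto f'$, and let $K[\partial]$ be the ring of differential operators, in which $\partial f=f\partial+f'$. This ring is a left and right Ore domain (see [MR87]). We denote its skew field of fractions by $\mathbb D$. The first lemma provides an infinitesimal variation of $q$ that is subject to no linear differential equation.

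**Lemma 3.3** *If $q\in K$ is differentially transcendental, there is a $\mathbb C$–linear map $\delta:K\to\mathbb D$ such that, for all $f,g\in K$,*

$$\delta(fg)=f\,\delta g+g\,\delta f,\qquad \delta(f')=\partial\,\delta f,\qquad \delta q=1.$$

We now introduce the rings

$$\mathcal O_K:=K[[x_1,x_2,x_3]]\supset\mathcal O,\qquad \mathcal D:=\mathcal O_K[\partial],\qquad R_l:=\mathbb D[x_1,x_2,x_3]/\mathfrak m^l\quad(l\ge1),$$

in all of which the $x_j$ are central. There are natural ring homomorphisms $\mathcal D\to R_l$. Let $\Lambda=\bigoplus_p\Lambda^p$ be the exterior algebra over $\mathcal O_K$ on generators $e^1,\dots,e^N$, with $N\geq3$, and define $\sigma\in\Lambda^1$ as above.

**Lemma 3.4** *Let $C^p=(\Lambda^p\otimes_{\mathcal O_K}\mathcal D)^n$, $p\ge0$, be a complex of right $\mathcal D$–modules whose differential has the form*

$$z\longmapsto\sigma\wedge\partial z+Tz,\tag{3.1}$$

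*where, in the monomial basis of $\Lambda$, the operator $\partial$ multiplies the components of $z$ on the left and $T$ is a matrix with entries in $\mathcal O_K$. Put $C_l:=C\otimes_{\mathcal D}R_l$. Then, for $p\le2$ and any $l\geq1$, there is an $l'\ge l$ such that every cocycle in $C^p_{l'}$ reduces to a coboundary in $C^p_l$.*

The range $p\le2$ comes from the length three of the regular sequence $x_1,x_2,x_3$. Deformations of a Lie algebroid are classes of degree two, which is why three variables are needed.

## 3.2 Proof of Theorem 3.2

Suppose that $q$ is differentially transcendental and has a model $A$ of rank $N$. Complete $e^1,e^2,e^3$ to a basis $e^1,\dots,e^N$ of $A^*$, so that $\Lambda=\mathcal O_K\otimes_{\mathcal O}\Lambda A^*$. Since $\mathbf d\sigma=0$, the differential extends to $\Lambda$ by the rule $\mathbf df=f'\sigma$ for $f\in\mathcal O_K$.

**Step 1: two complexes.** For any left $\mathcal D$–module $V$, the formula

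$$\mathbf d(\varphi\otimes v):=\mathbf d\varphi\otimes v+(\sigma\wedge\varphi)\otimes\partial v$$

makes $\Lambda\otimes_{\mathcal O_K}V$ into a differential graded module over $\Lambda$. For $V=\mathcal D$ this is a complex of the form (3.1), with $n=1$.

Next, let $\mathrm{Der}^p(V)$ be the space of graded derivations $\theta:\Lambda\to\Lambda\otimes V$ of degree $p-1$ that vanish on $\mathcal O_K$ and on $e^1,e^2,e^3$. Such a derivation is determined by its values on $e^4,\dots,e^N$, which are arbitrary. Hence $\mathrm{Der}^p(V)\simeq(\Lambda^p\otimes V)^{N-3}$. Consider the graded commutator

$$[\mathbf d,\theta]:=\mathbf d\theta-(-1)^{p-1}\theta\,\mathbf d.$$

It vanishes on $e^1,e^2,e^3$, because these cochains are closed. It also vanishes on any $f\in\mathcal O_K$, because $\theta(\mathbf df)=f'\,\theta\sigma=0$. Therefore $[\mathbf d,\cdot]$ is a differential on $\mathrm{Der}^\bullet(V)$. For $\alpha\geq4$ we have

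$$[\mathbf d,\theta]e^\alpha=\mathbf d(\theta e^\alpha)\pm\theta(\mathbf de^\alpha),$$

and the last term is $\mathcal O_K$–linear in the components of $\theta$. Thus $\mathrm{Der}^\bullet(\mathcal D)$ is also of the form (3.1), with $n=N-3$, and $\mathrm{Der}^\bullet(R_l)=\mathrm{Der}^\bullet(\mathcal D)\otimes_{\mathcal D}R_l$.

By Lemma 3.4 we can choose first $l_1$ and then $l_2\geq l_1$ so that:

**(a)** every cocycle in $\Lambda^1\otimes R_{l_1}$ reduces to a coboundary in $\Lambda^1\otimes R_1$;

**(b)** every cocycle in $\mathrm{Der}^2(R_{l_2})$ reduces to a coboundary in $\mathrm{Der}^2(R_{l_1})$.

**Step 2: the variation of the algebroid is trivial.** Take $\delta$ as in Lemma 3.3. Applying it to each coefficient of a series in $x$, we obtain a derivation $\delta:\mathcal O_K\to R_{l_2}$ with $\delta x_j=0$ and $\delta(f')=\partial\,\delta f$. Extend it to a derivation $\delta:\Lambda\to\Lambda\otimes R_{l_2}$ of degree zero by setting $\delta e^\alpha=0$ for all $\alpha$. Notice that $\delta\sigma=0$. The commutator

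$$w:=\delta\,\mathbf d-\mathbf d\,\delta$$

is a derivation of degree one. It vanishes on $e^1,e^2,e^3$, and for $f\in\mathcal O_K$ we have

$$wf=\sigma\otimes\delta(f')-\sigma\otimes\partial\,\delta f=0.$$

Hence $w\in\mathrm{Der}^2(R_{l_2})$. Moreover, $\mathbf d^2=0$ gives $\mathbf dw+w\mathbf d=0$, so $w$ is a cocycle. By **(b)** there is a $\theta\in\mathrm{Der}^1(R_{l_1})$ such that

$$\delta\,\mathbf d-\mathbf d\,\delta=\mathbf d\,\theta-\theta\,\mathbf d\tag{3.2}$$

as maps from $\Lambda$ to $\Lambda\otimes R_{l_1}$.

**Step 3: the variation of $q$ vanishes.** Apply (3.2) to the closed cochain $\gamma$. We obtain that

$$\mathbf d(\delta\gamma+\theta\gamma)=0\quad\text{in }\Lambda^2\otimes R_{l_1}.$$

By **(a)**, the reduction of $\delta\gamma+\theta\gamma$ modulo $\mathfrak m$ is a coboundary. It is therefore of the form $\sigma\otimes\partial r$, which is zero in $\Lambda^1\otimes R_1$ because $\sigma\in\mathfrak m\Lambda^1$.

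On the other hand, both $\delta$ and $\theta$ commute with multiplication by the $x_j$. Condition **(iii)** of Definition 3.1 then gives, modulo $\mathfrak m$,

$$\delta\gamma+\theta\gamma\equiv e^1\otimes\delta q+q\,\theta e^1=e^1\otimes1.$$

This element is not zero, which is a contradiction. ■

# 4 A singular foliation that comes from no Lie algebroid

Let $q\in C^\infty(\mathbb R)$. On $\mathbb R^8$, with coordinates $(x_1,x_2,x_3,y,u_1,u_2,u_3,v)$, consider the six vector fields

$$Z_j:=x_j\frac{\partial}{\partial y}+u_j\frac{\partial}{\partial u_j}+\delta_{1j}\,q(y)\,v\frac{\partial}{\partial v},\qquad Y_j:=x_j\,v\frac{\partial}{\partial v},\qquad j=1,2,3,\tag{4.1}$$

where $\delta_{ij}$ is the Kronecker symbol. Their brackets are

$$[Z_j,Z_k]=q'(y)\,(\delta_{1k}Y_j-\delta_{1j}Y_k),\qquad[Z_j,Y_k]=[Y_j,Y_k]=0.$$

Hence they generate a singular foliation, which we denote by $\mathcal F_q$.

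**Theorem 4.1 (A foliation without Lie algebroids)** *Suppose that $\mathcal F_q$ is induced by a Lie algebroid of rank $N$ near a point with $x=u=0$, $v=0$, and $y=y_0$. Then the Taylor series of $q$ at $y_0$ has a model of rank $N$.*

*In particular, for $q=1/\Gamma$, the real analytic singular foliation $\mathcal F_q$ is not induced by a Lie algebroid near any point of the $y$–axis.*

**Proof.** After a translation we may assume that $y_0=0$. Let $A$ be the Lie algebroid. Write the anchors of the elements of a local frame of $A$ as combinations of the generators (4.1). This produces smooth 1–cochains $e^j$ and $f^j$ such that

$$\rho(a)=\sum_je^j(a)Z_j+\sum_jf^j(a)Y_j$$

for every section $a$. Set $\gamma:=q(y)e^1+\sum_jx_jf^j$. Applying $\rho(a)$ to the coordinate functions we find

$$\mathbf dx_j=0,\qquad\mathbf dy=\sum_jx_je^j,\qquad\mathbf du_j=u_je^j,\qquad\mathbf dv=v\gamma.\tag{4.2}$$

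From $\mathbf d^2=0$ it follows that $u_j\,\mathbf de^j=0$ and $v\,\mathbf d\gamma=0$. By continuity, $e^1,e^2,e^3$, and $\gamma$ are closed.

By hypothesis there are sections $a_k$ with $\rho(a_k)=Z_k$. The third equality in (4.2) gives $e^j(a_k)=\delta_{jk}$, so $e^1,e^2,e^3$ are part of a frame of $A^*$.

Now take Taylor series at the origin. By (4.2) the anchor preserves the ideal $(u_1,u_2,u_3,v)$. The corresponding restriction is a Lie algebroid over $\mathbb C[[x_1,x_2,x_3,y]]$ that satisfies all the conditions in Definition 3.1.

The last claim follows from Theorem 3.2 and Section 2.3. ■

**Remark 4.2** The proof applies without change to real analytic and formal Lie algebroids, and to the holomorphic foliation that (4.1) defines on $\mathbb C^8$ when $q=1/\Gamma$. The Lie $\infty$–algebroids of [LLS20] therefore cannot be replaced by Lie algebroids in any of these categories, however many generators are added. ♦

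# 5 A reduced space that embeds in no Poisson manifold

## 5.1 The action

Let $M:=\mathbb C^4\times\mathbb R^4$, with coordinates $\zeta_\alpha=a_\alpha+ib_\alpha$, $\alpha=0,1,2,3$, on the first factor and $(p_1,p_2,p_3,y)$ on the second. The circle acts on $\mathbb C^4$ by scalar multiplication and trivially on $\mathbb R^4$. The functions

$$\omega_{\alpha\beta}:=a_\alpha b_\beta-a_\beta b_\alpha$$

are invariant and satisfy the Plücker relation

$$\omega_{01}\omega_{23}+\omega_{02}\omega_{31}+\omega_{03}\omega_{12}=0.\tag{5.1}$$

Given $q\in C^\infty(\mathbb R)$, we define a bracket on $M$ by declaring $a_\alpha$ and $b_\alpha$ to be Casimir functions and setting

$$\{p_j,y\}:=\omega_{0j},\qquad\{p_j,p_k\}:=q(y)\,\omega_{jk},\qquad j,k=1,2,3.\tag{5.2}$$

The only instance of the Jacobi identity that is not trivial is the one for $p_1,p_2,p_3$. Its left hand side is $q'(y)$ times the left hand side of (5.1), so it holds. We denote the resulting Poisson manifold by $M_q$. The circle action on $M_q$ is canonical.

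## 5.2 The non-embedding theorem

**Theorem 5.1 (A reduced space without Poisson embeddings)** *Suppose that $M_q/S^1$ has a local Poisson embedding into $P$ at a fixed point $m=(0,p^0,y_0)$. Let $\tilde q$ be the primitive of $q$ that vanishes at $y_0$. Then the Taylor series of $\tilde q$ at $y_0$ has a model of rank $\dim P-1$.*

*In particular, for $q=1/\Gamma$, the orbit space $M_q/S^1$ has no local Poisson embedding at any fixed point, into any Poisson manifold.*

**Proof.** After a translation we may assume that $m$ is the origin.

**Step 1: formal functions.** Put $H_{\alpha\beta}:=\frac i2\zeta_\alpha\bar\zeta_\beta$, so that $\omega_{\alpha\beta}=H_{\alpha\beta}-H_{\beta\alpha}$. The ring of complex formal power series at $m$ that are invariant under the circle is

$$\mathcal O_X=\mathbb C[[H_{\alpha\beta},p_j,y]]\big/(\text{the }2\times2\text{ minors of }H),$$

since the invariant polynomials in $\zeta,\bar\zeta$ form the coordinate ring of the cone of matrices of rank at most one.

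Let $\mathcal O_P$ be the ring of complex formal power series on $P$ at $\Phi(m)$. Pulling back by $\Phi$ defines a continuous Poisson homomorphism $\psi:\mathcal O_P\to\mathcal O_X$. Its image contains the generators $H_{\alpha\beta},p_j,y$, so $\psi$ is surjective.

**Step 2: a Poisson subvariety and five derivations.** Let $\mathcal O_W:=\mathbb C[[x_1,x_2,x_3,p_1,p_2,p_3,y]]$. The matrix

$$\begin{pmatrix}0&x_1&x_2&x_3\\0&tx_1&tx_2&tx_3\\0&0&0&0\\0&0&0&0\end{pmatrix}$$

has rank at most one. Substituting it for $H$ defines a ring homomorphism $\mathcal O_X\to\mathcal O_W[t]/(t^2)$, which we write as $f\mapsto r(f)+t\,\eta(f)$. Here $r:\mathcal O_X\to\mathcal O_W$ is a surjective homomorphism, and $\eta$ is a derivation along $r$ with values in the ideal $(x_1,x_2,x_3)$. For $j,k\geq1$ we have

$$r(\omega_{0j})=x_j,\qquad r(\omega_{jk})=0,\qquad\eta(\omega_{0j})=0,\qquad\eta(\omega_{jk})=\delta_{1j}x_k-\delta_{1k}x_j.\tag{5.3}$$

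The kernel of $r$ is generated by those $H_{\alpha\beta}$ that are sent to zero. These are Casimir functions, so $r$ induces a Poisson bracket on $\mathcal O_W$. By (5.2) and (5.3), its only nonzero brackets between coordinates are $\{p_j,y\}=x_j$.

Let $B$ be the restriction to $\mathcal O_W$ of the cotangent algebroid of $\mathcal O_P$, along the surjective Poisson homomorphism $r\circ\psi$. Its rank is $\dim P$. By composition with $\psi$, any continuous derivation $\mathcal O_X\to\mathcal O_W$ defines a 1–cochain of $B$, which we denote by the same letter. We apply this to

$$e^0:=r\circ\frac{\partial}{\partial y},\qquad e^j:=r\circ\frac{\partial}{\partial p_j}\quad(j=1,2,3),\qquad\text{and}\qquad\eta.$$

With $\sigma:=\sum_{j\geq1}x_je^j$, the anchor of $B$ is

$$\rho(b)=\sigma(b)\frac{\partial}{\partial y}-e^0(b)\sum_jx_j\frac{\partial}{\partial p_j}.\tag{5.4}$$

The cochains $e^0,\dots,e^3$ are part of a basis of $B^*$. Indeed, they take the values of a dual basis on the differentials of any preimages of $y,p_1,p_2,p_3$ in $\mathcal O_P$.

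**Step 3: their differentials.** Let $E$ be one of these five cochains. By (2.1), $\mathbf dE(df,dg)$ depends only on $\psi f$ and $\psi g$, and it defines a continuous biderivation of $\mathcal O_X$. It can therefore be computed on the generators $H_{\alpha\beta},p_j,y$. The values of $E$ on these generators are Casimir functions of $\mathcal O_W$. Hence, on a pair of generators, (2.1) reduces to $-E\{f,g\}$.

The brackets (5.2) do not depend on $p$, so $\mathbf de^j=0$ for $j\geq1$. Since $r(\omega_{jk})=0$, we also have $\mathbf de^0=0$. Finally, by (5.3), the only nonzero values of $\mathbf d\eta$ on generators are

$$\mathbf d\eta(p_j,p_k)=-q(y)\,\eta(\omega_{jk})=q(y)\,(x_j\delta_{1k}-x_k\delta_{1j}).$$

In other words,

$$\mathbf d\eta=q(y)\;\sigma\wedge e^1.\tag{5.5}$$

**Step 4: the model.** The cochain $e^0$ is closed and surjective, so $B':=\ker e^0$ is a Lie algebroid of rank $\dim P-1$. The restrictions of $e^1,e^2,e^3$ are closed and are part of a basis of its dual. By (5.4) the anchor of $B'$ is $\sigma\otimes\partial/\partial y$. In particular, $\mathbf d\tilde q=q\,\sigma$ on $B'$. Together with (5.5), this shows that

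$$\gamma:=\tilde q(y)\,e^1-\eta$$

is closed on $B'$. Moreover, $\gamma\equiv\tilde q(y)e^1$ modulo $(x_1,x_2,x_3)$.

The anchor of $B'$ preserves the ideal $(p_1,p_2,p_3)$. The corresponding restriction is a model of $\tilde q$.

The last claim follows from Theorem 3.2 and Section 2.3. ■

**Remark 5.2** The individual reduced spaces in this example are entirely regular. By (5.1) the rank of the bracket is at most two. The level sets of the optimal momentum map are the symplectic leaves of $M_q$, and the optimal point reduced spaces are points and symplectic surfaces. The obstruction lies in the way they fit together. Notice also that the proof uses $P$ only through its cotangent algebroid along the orbit space, so the failure already occurs to first order in the normal directions. ♦

## 5.3 Hamiltonian actions and other groups

The circle action on $M_q$ is not tangent to the symplectic leaves, and hence has no standard momentum map. This is not the source of the obstruction.

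**Corollary 5.3** **(i)** *There is a real analytic Poisson structure on $\mathbb R^{13}$, with a Hamiltonian circle action and momentum map $\mathbf J$, such that none of the reduced spaces $\mathbf J^{-1}(c)/S^1$, $c\in\mathbb R$, is locally embeddable in Poisson manifolds.*

**(ii)** *Every Lie group $G$ that contains a circle has a proper canonical action on a real analytic Poisson manifold whose orbit space is not locally embeddable in Poisson manifolds.*

**Proof.** Take $q=1/\Gamma$, and let $\xi$ be the infinitesimal generator of the circle action on $M_q$.

**(i)** On $M_q\times\mathbb R$, with last coordinate $\mathbf J$, extend the bracket by $\{f,\mathbf J\}:=\xi f$ for $f\in C^\infty(M_q)$. The Jacobi identity holds because $\xi$ is a Poisson vector field. The circle action on the first factor has momentum map $\mathbf J$. The new terms of the bracket vanish on pairs of invariant functions, so each $\mathbf J^{-1}(c)/S^1$ is isomorphic to $M_q/S^1$ as a Poisson variety. Theorem 5.1 applies.

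**(ii)** Give the twist product $G\times_{S^1}M_q$ the Poisson structure for which the fibers over $G/S^1$ are Poisson submanifolds isomorphic to $M_q$. The $G$–action is proper and canonical. Restriction to a fiber identifies the $G$–invariant functions with $C^\infty(M_q)^{S^1}$ as Poisson algebras, and turns a local Poisson embedding of the orbit space into one of $M_q/S^1$. ■

# 6 Polynomial data

We finish by showing that polynomial functions $q$ give rise to solutions of both problems, and that these solutions necessarily grow.

**Theorem 6.1 (Unbounded size of the solutions)**

**(i)** *If $q$ is a polynomial, then $M_q/S^1$ embeds as a Poisson subspace of the dual of a finite dimensional Lie algebra, and $\mathcal F_q$ is induced by an action of a finite dimensional Lie algebra.*

**(ii)** *Let $q_n$ be the Taylor polynomial of degree $n$ of $1/\Gamma$ at $0$. The smallest dimension of a Poisson manifold that receives a local Poisson embedding of $M_{q_n}/S^1$ at the origin tends to infinity with $n$. So does the smallest rank of a Lie algebroid that induces $\mathcal F_{q_n}$ near the origin.*

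**Proof.** **(i)** Suppose that $\deg q\le n$. Let $\mathfrak h$ be the real span of $p_1,p_2,p_3,y$, and the products $f\,y^l$, where $f$ is a real invariant homogeneous polynomial on $\mathbb C^4$ of degree $2k$, with $k\geq1$ and $k+l\le n+1$. By (5.2) and the identity

$$\{p_j,fy^l\}=l\,\omega_{0j}f\,y^{l-1},$$

$\mathfrak h$ is a finite dimensional Lie algebra under the Poisson bracket. The evaluation map $M_q\to\mathfrak h^*$ is invariant and Poisson. Its components include a set of generators of the invariant polynomials. By Schwarz's theorem [S75], every smooth invariant function is a smooth function of these generators, so the map is the required embedding.

Similarly, the $Z_j$ and the vector fields $x^\mu y^l\,v\,\partial/\partial v$, with $|\mu|\geq1$ and $|\mu|+l\le n+1$, span a finite dimensional Lie algebra that generates $\mathcal F_q$.

**(ii)** Suppose that one of the two sequences has a bounded subsequence. By Theorems 4.1 and 5.1, there are then a differentially transcendental series $s$ and an integer $N$ such that infinitely many Taylor polynomials of $s$ have a model of rank at most $N$. After adding central generators with zero anchor, we may assume that these ranks all equal $N$.

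In a basis $e^1,\dots,e^N$, a model of $s$ is given by the Taylor coefficients of $\mathbf de^4,\dots,\mathbf de^N$ and of $\gamma$. These countably many unknowns are subject to the conditions

$$\mathbf d^2e^\alpha=0,\qquad\mathbf d\gamma=0,\qquad\gamma\equiv s\,e^1\ \text{ modulo }\mathfrak m,$$

which form a countable system of polynomial equations over $\mathbb C$. A finite subsystem involves only finitely many coefficients of $s$, and is therefore solved by the model of a sufficiently long Taylor polynomial. Hence the equations generate a proper ideal.

The quotient by a maximal ideal that contains it is a field of countable dimension over $\mathbb C$, and so it equals $\mathbb C$. The whole system thus has a solution, which is a model of $s$. This contradicts Theorem 3.2. ■

# 7 Appendix

## 7.1 Proof of Lemma 3.3

Let $d_K:K\to\Omega$ be the universal derivation of $K$ over $\mathbb C$, with no continuity imposed. The Lie derivative

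$$\partial(f\,d_Kg):=f'\,d_Kg+f\,d_K(g')$$

makes the module $\Omega$ of Kähler differentials into a left $K[\partial]$–module [J69]. In characteristic zero, algebraically independent elements of a field have linearly independent differentials [Ei95, Theorem 16.14]. Consequently, the elements $\partial^jd_Kq=d_K(q^{(j)})$, $j\geq0$, are linearly independent over $K$. That is, no nonzero operator in $K[\partial]$ annihilates $d_Kq$.

The kernel of the localization map $\Omega\to\mathbb D\otimes_{K[\partial]}\Omega$ consists of the torsion elements, so $1\otimes d_Kq\neq0$. As $\mathbb D$ is a skew field, there is a left $\mathbb D$–linear map $\lambda:\mathbb D\otimes_{K[\partial]}\Omega\to\mathbb D$ that sends this element to $1$. The map $\delta f:=\lambda(1\otimes d_Kf)$ has the three required properties. ■

## 7.2 Proof of Lemma 3.4

Denote the differential (3.1) by $D$ and fix $p\le2$.

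**Step 1: the cohomology $H:=H^p(C)$ is finitely generated over $\mathcal O_K$.** The complex $(\Lambda,\sigma\wedge\cdot)$ is the tensor product of the Koszul complex of the regular sequence $x_1,x_2,x_3$ in $\mathcal O_K$ with the exterior algebra on $e^4,\dots,e^N$. The first factor has cohomology only in degree three. Hence $(\Lambda,\sigma\wedge\cdot)$ is exact in degrees $0$, $1$, and $2$. This is the de Rham–Saito lemma [Sa76].

Write a cocycle $z\in C^p$ as $z=\sum_{j\le k}z_j\partial^j$, with $z_j\in(\Lambda^p)^n$, and suppose that $k\geq1$. The coefficient of $\partial^{k+1}$ in $Dz$ is $\sigma\wedge z_k$, which must vanish. If $p=0$ this gives $z_k=0$. Otherwise $z_k=\sigma\wedge u$ for some $u\in(\Lambda^{p-1})^n$, and the cocycle $z-D(u\,\partial^{k-1})$ has order less than $k$.

By induction, every class in $H$ is represented by a cocycle of order zero. These cocycles form a submodule of the finitely generated $\mathcal O_K$–module $(\Lambda^p)^n$, and $\mathcal O_K$ is Noetherian. This proves the claim.

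It follows that $H/H\mathfrak m^l$ is a finite dimensional right vector space over $K$. For any cocycle $z$, the classes of $z,z\partial,z\partial^2,\dots$ in this space are linearly dependent. Hence there is a nonzero $s\in K[\partial]$ such that

$$zs\in DC^{p-1}+C^p\mathfrak m^l.\tag{7.1}$$

**Step 2: approximate cocycles are close to cocycles.** The ring $\mathcal D$ is right Noetherian, because its associated graded ring for the order filtration is a polynomial ring in one variable over $\mathcal O_K$. The ideal $\mathfrak m$ is generated by three central elements. Its Rees ring is therefore a quotient of a polynomial ring in three central variables over $\mathcal D$, and is right Noetherian as well. The usual proof of the Artin–Rees lemma then gives an $l'\geq l$ such that

$$DC^p\cap C^{p+1}\mathfrak m^{l'}\subset D(C^p\mathfrak m^l).\tag{7.2}$$

**Step 3: conclusion.** Let $\bar z\in C^p_{l'}$ be a cocycle. It involves finitely many coefficients in $\mathbb D$. By the Ore condition there is a nonzero $s_0\in K[\partial]$ such that $\bar zs_0$ is the image of some $z\in C^p$.

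The map $C/C\mathfrak m^{l'}\to C_{l'}$ is injective, so $Dz\in C^{p+1}\mathfrak m^{l'}$. By (7.2), $z$ is congruent modulo $C^p\mathfrak m^l$ to a cocycle. Applying (7.1) to this cocycle, we find a nonzero $s\in K[\partial]$ such that $\bar zs_0s$ reduces to a coboundary in $C^p_l$.

The differential of $C_l$ is right $\mathbb D$–linear and $s_0s$ is invertible in $\mathbb D$. Therefore $\bar z$ itself reduces to a coboundary in $C^p_l$. ■

# References

[AZ13] Androulidakis, I. and Zambon, M. [2013] Smoothness of holonomy covers for singular foliations and essential isotropy. *Math. Z.*, 275:921–951.

[CM08] Crainic, M. and Moerdijk, I. [2008] Deformations of Lie brackets: cohomological aspects. *J. Eur. Math. Soc.*, 10:1037–1059.

[D02] Davis, B. L. [2002] Embedding dimensions of Poisson spaces. *Int. Math. Res. Not.*, 2002(34):1805–1839.

[E95] Egilsson, Á. S. [1995] On embedding the 1:1:2 resonance space in a Poisson manifold. *Electron. Res. Announc. Amer. Math. Soc.*, 1:48–56.

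[Ei95] Eisenbud, D. [1995] *Commutative Algebra with a View Toward Algebraic Geometry.* Springer–Verlag.

[H86] Hölder, O. [1886] Ueber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu genügen. *Math. Ann.*, 28:1–13.

[J69] Johnson, J. [1969] Kähler differentials and differential algebra. *Ann. of Math.*, 89:92–98.

[LLR24] Laurent-Gengoux, C., Louis, R., and Ryvkin, L. [2024] *An Invitation to Singular Foliations.* arXiv:2407.14932.

[LLS20] Laurent-Gengoux, C., Lavau, S., and Strobl, T. [2020] The universal Lie $\infty$–algebroid of a singular foliation. *Doc. Math.*, 25:1571–1652.

[LMS93] Lerman, E., Montgomery, R., and Sjamaar, R. [1993] Examples of singular reduction. In *Symplectic Geometry*, London Math. Soc. Lecture Note Series 192, pages 127–155. Cambridge University Press.

[McM11] McMillan, A. [2011] *On Embedding Singular Poisson Spaces.* Ph.D. Thesis, University of California, Berkeley.

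[MR87] McConnell, J. C. and Robson, J. C. [1987] *Noncommutative Noetherian Rings.* Wiley.

[O02] Ortega, J.–P. [2002] Optimal reduction. *Preprint*, arXiv, June 2002.

[OR02] Ortega, J.–P. and Ratiu, T. S. [2002] The optimal momentum map. In *Geometry, Mechanics, and Dynamics*, P. Newton, P. Holmes, and A. Weinstein, eds. Springer–Verlag.

[Os20] Ostrowski, A. [1920] Über Dirichletsche Reihen und algebraische Differentialgleichungen. *Math. Z.*, 8:241–298.

[Sa76] Saito, K. [1976] On a generalization of de Rham lemma. *Ann. Inst. Fourier*, 26(2):165–170.

[S75] Schwarz, G. W. [1975] Smooth functions invariant under the action of a compact Lie group. *Topology*, 14:63–68.
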